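\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{Sharp coercivity and convergence to equilibrium for the multi-species
Landau system, including Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Dirichlet form of the linearized multi-species Landau operator
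up to an absolute constant. The estimate is two-sided and holds for all
potentials from Coulomb to hard. It is uniform in the number of species, the
masses, the densities and the coupling constants, and it does not need
collisions within a species. It gives the spectral gap up to an absolute
factor, and shows exactly when there is one. We deduce that the global
Maxwellian on the torus is nonlinearly stable in the whole range, with the
optimal exponent in the decay rate. The argument also has a nonlinear version.
For soft potentials, Coulomb included, it shows that spatially homogeneous
H-solutions with large data and finite moments converge to equilibrium faster
than any power of time.
\end{abstract}

\section{Introduction}

We study a mixture of $N\ge2$ species with particle masses $m_i>0$. The
densities $F_i(t,x,v)$, $x\in\T=(\R/2\pi\mathbb Z)^3$, $v\in\R^3$, solve
\begin{equation}\label{eq}
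\partial_tF_i+v\cdot\na_xF_i=\sum_{j=1}^NQ_{ij},\qquad
Q_{ij}=\frac{c_{ij}}{m_i}\Div_v\int a_{ij}(v-w)
\Big(F_j'\frac{\na F_i}{m_i}-F_i\frac{\na F_j'}{m_j}\Big)dw .
\end{equation}
A prime denotes evaluation at $w$, and
\[
a_{ij}(z)=|z|^{\gamma_{ij}}\big(|z|^2\mathbb I-z\otimes z\big),\qquad
\gamma_{ij}=\gamma_{ji}\in[-3,1],\qquad c_{ij}=c_{ji}\ge0 .
\]
The exponent $-3$ is the Coulomb case. We assume only that the graph on
$\{1,\dots,N\}$ with edges $\{c_{ij}>0\}$ is connected; otherwise \eqref{eq}
splits into independent systems. In particular the $c_{ii}$ may vanish.

We first recall what is known for one species. The linearized operator is
coercive for all $\gamma\ge-3$ \cite{DL,Guo}, with constructive proofs in
\cite{BM,M06,MS}. Solutions near equilibrium were built by Guo \cite{Guo}. They
decay exponentially if $\gamma\ge-2$ \cite{MN}, and like $e^{-ct^{2/3}}$ in
the Coulomb case \cite{SG}; larger classes of data are treated in
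\cite{CM,DLSS}. For large homogeneous data, Villani \cite{V} introduced
H-solutions and Desvillettes \cite{D15} obtained regularity from their entropy
production. Carrapatoso, Desvillettes and He \cite{CDH} proved that they
converge to equilibrium. Guillen and Silvestre \cite{GS} excluded blow-up.

For Boltzmann mixtures with hard or Maxwellian potentials, spectral gaps were
obtained in \cite{DJMZ,BD}. The work closest to ours is that of Gualdani and
Zamponi \cite{GZ}, who treat \eqref{eq}, written in the momenta $m_iv$, with
all $c_{ij}>0$ and a common exponent $\gamma\in[-2,1]$. They prove a
constructive lower bound for the spectral gap, and exponential convergence for
data that are small in $H^k_{x,v}$, $k\ge4$. They leave the range $\gamma<-2$
as an open problem. Their proof starts from the gap of each single species, so
it needs $c_{ii}>0$, and it does not identify how the gap depends on the
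parameters. A linearized two-species system with $\gamma\ge-2$ is studied in
\cite{LWW}, and the limit of vanishing electron mass in \cite{DLD,FG}. For large
homogeneous data, the Fisher information is monotone if $\gamma\ge-\sqrt8$
\cite{JWY,Zhu}, which gives global smooth solutions \cite{JWY}. Conditional
uniqueness is proved in \cite{Caja}. We know of no earlier result for
\eqref{eq} on sharp coercivity or on convergence for large data.

\subsection{Main results}

We normalize the equilibrium to have zero velocity and $k_BT=1$. With $\mu$ the
standard Gaussian on $\R^3$, it is
\[
M_i=\rho_i\mu_i,\qquad \mu_i(v)=\theta_i^{-3}\mu(v/\theta_i),\qquad
\theta_i=m_i^{-1/2},\qquad\rho_i>0 .
\]
Write $F_i=M_i(1+h_i)$ and $\bk{h,g}=\sum_i\int M_ih_i\bar g_i\,dv$. The
corresponding space is $L^2$, with norm $\|\cdot\|$. The linearized collision
operator $L$ has the Dirichlet form
\begin{equation}\label{D}
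D(h)=-\bk{Lh,h}=\frac12\sum_{i,j}c_{ij}\iint M_iM_j'\,|v-w|^{\gamma_{ij}}
\Big|(v-w)\times\Big(\frac{\na h_i}{m_i}-\frac{\na h_j'}{m_j}\Big)\Big|^2dv\,dw .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the space $\cN$ of collision
invariants $(\alpha_i+m_ib\cdot v+\frac12e\,m_i|v|^2)_{i\le N}$. Put
$\gamma_i=\max\{\gamma_{ij}:c_{ij}>0\}$ and $\gamma_*=\min_i\gamma_i$, and let
$\cH$ be the space with norm
\[
\|h\|_\cH^2=\sum_i\int M_i\big(|\na h_i|^2_{\gamma_i}+\bk v^{\gamma_i+2}|h_i|^2\big)dv,
\qquad |\xi|_\gamma^2=\bk v^\gamma\big(|\xi|^2+|v\times\xi|^2\big).
\]
In terms of $\sqrt{M_i}h_i$, this is equivalent to the norm used in
\cite{Guo,GZ}. We split each component as
\[
h_i=\alpha_i+m_iu_i\cdot v+\tfrac12e_i(m_i|v|^2-3)+h_i^\perp,\qquad
h_i^\perp\perp 1,\,v,\,|v|^2\ \text{ in }L^2(\mu_i),
\]
and define
\[
\cA_{ij}[X]=\int\mu_i\,(\theta_j+|v|)^{\gamma_{ij}}
\big(\theta_j^2|X|^2+|v\times X|^2\big)dv,\qquad
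\kappa_{ij}=c_{ij}\rho_i\rho_j\frac{(\theta_i+\theta_j)^{\gamma_{ij}}}{m_im_j}.
\]

\begin{theo}\label{T1}
For every $h\in\cH$,
\begin{equation}\label{main}
D(h)\asymp\sum_{i,j}c_{ij}\rho_i\rho_j\,\cA_{ij}\Big[\frac{\na h_i^\perp}{m_i}\Big]
+\sum_{i,j}\kappa_{ij}\Big((m_i+m_j)|u_i-u_j|^2+|e_i-e_j|^2\Big).
\end{equation}
The constants in both directions are absolute: they do not depend on $N$,
$m_i$, $\rho_i$, $c_{ij}$ or $\gamma_{ij}$. In particular, there is a
computable $\lambda>0$, depending on these parameters, such that
\begin{equation}\label{coer}
D(h)\ge\lambda\|h-\Pi h\|_\cH^2 .
\end{equation}
\end{theo}

The proof treats each colliding pair separately, in three steps. First, we show
that the field $\na h_j/m_j$ of the \emph{heavier} species is close to a field
$b+ev$, with an error controlled by the dissipation of the pair. For this we
integrate the cross product in \eqref{D} against functions dual to the affine
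ones, an idea of Desvillettes \cite{D15} developed in \cite{CDH}. A second
integration, in the other variable, makes the estimate uniform in the mass
ratio. Next, the triangle inequality gives the same conclusion for the lighter
species. Finally, we identify $b$ and $e$ with velocities and temperatures.
The one-species coercivity estimate is not used; it is the case $i=j$.

For $\sigma\in[-1,0]$ let $\lambda_\sigma$ be the largest constant such that
\[
D(h)\ge\lambda_\sigma\sum_i\int M_i\bk{v/\theta_i}^\sigma|h_i-(\Pi h)_i|^2dv,
\qquad h\in\cH .
\]
Thus $\lambda_0$ is the spectral gap, and $\lambda_{-1}$ is its substitute for
Coulomb interactions. We write
\[
\Lambda(k_{ij};b_i)=\min\Big\{\sum_{i,j}k_{ij}(x_i-x_j)^2:\
\sum_ib_ix_i=0,\ \sum_ib_ix_i^2=1\Big\}
\]
for the gap of a weighted graph, and we set
$W_i(r)=\sum_j\frac{c_{ij}\rho_j}{m_im_j}(\theta_j+r\theta_i)^{\gamma_{ij}}$.

\begin{theo}\label{T2}
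With absolute constants,
\[
\lambda_\sigma\asymp\min\Big\{\Lambda\big((m_i+m_j)\kappa_{ij};m_i\rho_i\big),\
\Lambda(\kappa_{ij};\rho_i),\ \min_i\inf_{r\ge1}r^{2-\sigma}W_i(r)\Big\}.
\]
In particular, $L$ has a spectral gap if and only if $\gamma_*\ge-2$. If all
$\gamma_{ij}\ge\sigma-2$, the infimum in $r$ equals
$W_i(1)=\rho_i^{-1}\sum_j\kappa_{ij}$.
\end{theo}

The three entries describe friction, heat exchange, and the relaxation of each
species to its own Maxwellian. Take electrons and ions with masses $1$ and
$m\gg1$, with $\gamma_{ij}=-3$, $c_{ij}=\rho_i=1$ and $\sigma=-1$. Friction and
electron relaxation are then of order $1$, ion relaxation is of order
$m^{-1/2}$, and heat exchange is of order $m^{-1}$. These are the classical
time scales of a plasma, see \cite{DLD}.

We turn to the nonlinear system. Fix $\ell>3/2$ and $s\in(0,2]$, and let
\[
\omega(v)=e^{q\bk v^s},\qquad
\|h\|_\cX^2=\sup_{t\ge0}\|\omega h\|^2_{H^\ell_xL^2}
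+\int_0^\infty\|\omega h\|^2_{H^\ell_x\cH}\,dt .
\]

\begin{theo}\label{T3}
There is $q_0>0$ such that for each $q\in[0,q_0]$ there are $\eps_0,c,C>0$ with
the following property. Let $F_{\rm in}=M(1+h_{\rm in})\ge0$ satisfy
$\Pi\int h_{\rm in}\,dx=0$ and
$\eps:=\|\omega h_{\rm in}\|_{H^\ell_xL^2}\le\eps_0$. Then \eqref{eq} has a
unique global solution with $\|h\|_\cX\le C\eps_0$. It is nonnegative, and
\begin{equation}\label{decay}
\|h(t)\|_{H^\ell_xL^2}\le C\eps\,e^{-ct^\eta},\qquad
\eta=\begin{cases}1&\text{if }\gamma_*\ge-2,\\[2pt]
\dfrac{s}{s+|\gamma_*+2|}&\text{if }\gamma_*<-2\text{ and }q>0.\end{cases}
\end{equation}
The same bound holds for the linearized system, without smallness. For both
systems, \eqref{decay} is false with any larger exponent $\eta$.
\end{theo}

For Coulomb interactions and $s=2$ this gives $\eta=2/3$. No velocity
derivatives of the data are needed. Given \eqref{coer}, the proof follows the
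one-species theory: we use bilinear estimates as in \cite{Guo}, a compensating
function as in \cite{Ka}, and the splitting of velocities from \cite{SG}.

In the homogeneous case the smallness assumption can be removed. Let all
$\gamma_{ij}$ be equal to one $\gamma\in[-3,0]$, and consider $F=F(v)\ge0$ with
\begin{equation}\label{norm}
\int F_i=\rho_i,\qquad\sum_im_i\int vF_i=0,\qquad
\sum_im_i\int|v|^2F_i=3\sum_i\rho_i .
\end{equation}
If $\sqrt{F_i}\in H^1_{\rm loc}$, put $X_i=m_i^{-1}\na\log(F_i/M_i)$ and
\begin{gather*}
H(F)=\sum_i\int F_i\log\frac{F_i}{M_i},\qquad
I(F)=\sum_i\int F_i\bk v^\gamma|X_i|^2,\qquad
\mm_k(F)=\sum_im_i\int F_i\bk v^k,\\
\cD(F)=\frac12\sum_{i,j}c_{ij}\iint F_iF_j'\,|v-w|^\gamma
\big|(v-w)\times(X_i-X_j')\big|^2 .
\end{gather*}
By an \emph{H-solution} we mean a weakly continuous curve $F(t)\ge0$ that
satisfies \eqref{norm}, has $\sqrt{F_i(t)}\in H^1_{\rm loc}$ for a.e.\ $t$,
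solves the homogeneous system in the weak form \eqref{weak} below for test
functions in $C_c^\infty$, and satisfies
\begin{equation}\label{ent}
H(F(t))+\int_{t_0}^t\cD(F)\le H(F(t_0))<\infty
\quad\text{for $t_0=0$ and a.e.\ $t_0>0$, and all }t\ge t_0 .
\end{equation}

\begin{theo}\label{T4}
\emph{(a)} If $F$ satisfies \eqref{norm}, $\sqrt{F_i}\in H^1_{\rm loc}$,
$H(F)\le\bar H$ and $\mm_{2-\gamma}(F)<\infty$, then
\[
I(F)\le C\,\mm_{2-\gamma}(F)\,\cD(F),
\]
where $C$ depends only on $\bar H$ and the parameters of the system.

\emph{(b)} Let $F$ be an H-solution. If $\gamma=0$, then
$H(F(t))\le e^{-ct}H(F(0))$. If $\gamma\in[-3,0)$ and all moments of $F(0)$ are
finite, then $H(F(t))\le C_n(1+t)^{-n}$ for every $n$.
\end{theo}

For one species this is due to \cite{CDH}, and our proof of (b) follows their
strategy.

Some questions are not settled here. The constants in Theorems \ref{T3} and
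\ref{T4} depend on the masses. Theorem \ref{T4} applies to every H-solution,
but we do not construct such solutions. Whether large homogeneous solutions
stay smooth when $\gamma<-\sqrt8$, a question raised in \cite{JWY}, remains
open.

\subsection{Outline}
Section \ref{S2} gives the weak form and the linearization. Theorems \ref{T1}
and \ref{T2} are proved in Section \ref{S3}, Theorem \ref{T3} in Section
\ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. The Appendix contains two
elementary lemmas on Gaussian integrals.

\subsection{Notation}
We write $\bk v=(1+|v|^2)^{1/2}$ and $z=v-w$. The ball of radius $R$ about the
origin is $B_R$, the standard basis of $\R^3$ is $(\mathbf n_k)$, and
$\one=(1,\dots,1)$. The space $\cH'$ is the dual of $\cH$ for the pairing
$\bk{\cdot,\cdot}$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if
also $B\lesssim A$. In Section \ref{S3} the constants are absolute unless we
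say otherwise. In Sections \ref{S4} and \ref{S5} they may depend on the
parameters of the system.

\section{Conserved quantities and linearization}\label{S2}

We have
\begin{equation}\label{alg}
a_{ij}(z)z=0,\qquad
a_{ij}(z)\xi\cdot\zeta=|z|^{\gamma_{ij}}(z\times\xi)\cdot(z\times\zeta),\qquad
\Div a_{ij}(z)=-2|z|^{\gamma_{ij}}z .
\end{equation}
Integrating by parts and exchanging $(i,v)$ with $(j,w)$ gives the weak form
\begin{equation}\label{weak}
\sum_{i,j}\int Q_{ij}\varphi_i=-\frac12\sum_{i,j}c_{ij}\iint F_iF_j'\,
a_{ij}(z)(X_i-X_j')\cdot\Big(\frac{\na\varphi_i}{m_i}-\frac{\na\varphi_j'}{m_j}\Big).
\end{equation}
It vanishes for $\varphi\in\cN$. Hence the mass of each species, the total
momentum and the total energy are conserved. For $\varphi_i=\log(F_i/M_i)$ the
right-hand side is $-\cD(F)$.

Define the bilinear operator $\Gamma$ by
\begin{equation}\label{Gam}
\bk{\Gamma(g,h),\varphi}=-\sum_{i,j}\frac{c_{ij}}{m_i}\iint M_iM_j'\,a_{ij}(z)
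\Big(g_j'\frac{\na h_i}{m_i}-h_i\frac{\na g_j'}{m_j}\Big)\cdot\na\bar\varphi_i .
\end{equation}
Since $a_{ij}(z)z=0$, system \eqref{eq} becomes
\begin{equation}\label{pert}
\partial_th+v\cdot\na_xh=\Gamma(\one+h,\one+h)=Lh+\Gamma(h,h),\qquad
Lh=\Gamma(\one,h)+\Gamma(h,\one).
\end{equation}
The same exchange of variables shows that $L$ is symmetric, that \eqref{D}
holds, and that $\Pi Lh=\Pi\Gamma(h,h)=0$. Finally, Gaussian integration by
parts gives
\begin{equation}\label{ue}
\frac{\na h_i}{m_i}=u_i+e_iv+\frac{\na h_i^\perp}{m_i},\qquad
u_i=\int\mu_i\frac{\na h_i}{m_i},\qquad
e_i=\frac{m_i}{3}\int\mu_i\,v\cdot\frac{\na h_i}{m_i}.
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

We call a probability measure $\nu$ on $\R^3$ \emph{$K$-spread} if
\[
\int|v|^2d\nu\le K,\qquad
\int_{B_K}(\zeta_0+\zeta\cdot v)^2d\nu\ge K^{-1}(\zeta_0^2+|\zeta|^2)
\quad\text{for all }(\zeta_0,\zeta)\in\R^4 .
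\]
Set $v_0=1$. Inverting the Gram matrix of $v_0,\dots,v_3$ on $B_K$, we find
functions $\chi_0,\dots,\chi_3$, supported in $B_K$ and bounded by $C(K)$, with
$\int\chi_kv_l\,d\nu=\delta_{kl}$. The Gaussian $\mu$ is $K$-spread for an
absolute $K$. The next lemma is the heart of the paper.

\begin{lemma}\label{rig}
Let $\nu,\tilde\nu$ be $K$-spread and $\gamma\in[-3,1]$. If $\gamma>0$, assume
$\nu=\tilde\nu=\mu$. Let $\eps\in(0,1]$ and write $w=\eps y$. For vector fields
$X\in L^2_{\rm loc}(\nu)$ and $Y\in L^2_{\rm loc}(\tilde\nu)$ put
\[
S(v,y)=(v-w)\times\big(X(v)-Y(y)\big),\qquad
E=\iint|v-w|^\gamma|S|^2\,d\nu(v)\,d\tilde\nu(y).
\]
Then there are $b\in\R^3$ and $e\in\R$ such that $\tilde Y=Y-b-ew$ satisfies
\[
\int\bk w^\gamma\big(|\tilde Y|^2+|w\times\tilde Y|^2\big)d\tilde\nu(y)\le C(K)\,E .
\]
\end{lemma}

\begin{proof}
In this proof the constants depend only on $K$. Let $\chi_k$ and $\tilde\chi_k$
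be the functions associated with $\nu$ and $\tilde\nu$, and let
$\|Z\|_*^2=\int\bk w^\gamma|Z(y)|^2d\tilde\nu$. The assumptions give
\[
\int_{B_K}|v-w|^{-\gamma}d\nu(v)\lesssim\bk w^{-\gamma},\qquad
\int\bk w^\gamma\bk y^2d\tilde\nu\lesssim1 .
\]
The operator $\pi Z=\sum_{k=0}^3y_k\int\tilde\chi_kZ\,d\tilde\nu$ fixes the
affine functions of $y$. By the second bound,
$\|\pi Z\|_*\lesssim\|1_{B_K}Z\|_*$.

Let $S_k(y)=\int\chi_kS\,d\nu$. The first bound and the Cauchy--Schwarz
inequality give $\|S_k\|_*^2\lesssim E$. Expanding the cross product, we get
\begin{align*}
S_0&=w\times Y+\int\chi_0\,v\times X\,d\nu-w\times\int\chi_0X\,d\nu,\\
S_k&=-\mathbf n_k\times Y+\int\chi_k\,v\times X\,d\nu-w\times\int\chi_kX\,d\nu,
\qquad k=1,2,3 .
\end{align*}
The terms containing $X$ are affine in $y$. Applying $1-\pi$ removes them, so
\begin{equation}\label{aff}
\|(1-\pi)Y\|_*^2+\|(1-\pi)(w\times Y)\|_*^2\lesssim E .
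\end{equation}

Write $\pi Y=b+By$ with a matrix $B$. We show that $B$ is almost scalar. For a
unit vector $\zeta$ let $\tilde\chi_\zeta=\sum_{l=1}^3\zeta_l\tilde\chi_l$. Then
\[
\int\tilde\chi_\zeta S_k\,d\tilde\nu
=-\mathbf n_k\times B\zeta-\eps\,\zeta\times\int\chi_kX\,d\nu,\qquad k=1,2,3 .
\]
The scalar product with $\zeta$ removes the last term and leaves
$-\mathbf n_k\cdot(B\zeta\times\zeta)$. Hence $|B\zeta\times\zeta|^2\lesssim E$.
The choice $\zeta=\mathbf n_k$ bounds the off-diagonal entries of $B$. The
choice $\zeta=(\mathbf n_k+\mathbf n_l)/\sqrt2$ then bounds the differences of
its diagonal entries. So $|B-\beta\mathbb I|^2\lesssim E$ with
$\beta=\frac13\operatorname{tr}B$.

Take $e=\beta/\eps$. Then $\tilde Y=(1-\pi)Y+(B-\beta\mathbb I)y$, and therefore
$\|\tilde Y\|_*^2\lesssim E$. Moreover $w\times\tilde Y=w\times Y-w\times b$, so
$(1-\pi)(w\times\tilde Y)$ is bounded by \eqref{aff}. Finally,
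$\|\pi(w\times\tilde Y)\|_*\lesssim\|1_{B_K}w\times\tilde Y\|_*
\lesssim\|\tilde Y\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $i,j$ with $c_{ij}>0$ and $\theta_j\le\theta_i$; they may be equal. Put
$\gamma=\gamma_{ij}$, $X=\na h_i/m_i$, $Y=\na h_j/m_j$ and
\[
E=\iint\mu_i\mu_j'\,|z|^\gamma|z\times(X-Y')|^2 .
\]
Let $X^\perp$ and $Y^\perp$ be the same fields for $h^\perp$. It is enough to
prove
\begin{equation}\label{pair}
E\asymp\cA_{ij}[X^\perp]+\cA_{ji}[Y^\perp]+\theta_i^{\gamma+2}|u_i-u_j|^2
+\theta_i^{\gamma+2}\theta_j^2|e_i-e_j|^2,
\end{equation}
since multiplying by $c_{ij}\rho_i\rho_j$ and summing gives \eqref{main}. If we
measure velocities in units of $\theta_i$, both sides of \eqref{pair} change by
the same factor. So we may assume $\theta_i=1$ and $\theta_j=\eps\le1$.

By Lemma \ref{gauss}, rescaled, we have for every field $Z$
\begin{equation}\label{diag}
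\iint\mu_i\mu_j'|z|^\gamma|z\times Z(v)|^2\asymp\cA_{ij}[Z],\qquad
\iint\mu_i\mu_j'|z|^\gamma|z\times Z(w)|^2\asymp\cA_{ji}[Z].
\end{equation}
Subtracting the same field $P(v)=b+ev$ from $X$ and $Y$ does not change $E$.
Hence $E\lesssim\cA_{ij}[X-P]+\cA_{ji}[Y-P]$ for every such $P$. Conversely,
Lemma \ref{rig} gives a $P$ with $\cA_{ji}[Y-P]\lesssim E$. By \eqref{diag} and
the triangle inequality, this $P$ also satisfies $\cA_{ij}[X-P]\lesssim E$.
Thus
\begin{equation}\label{inf}
E\asymp\inf_P\big(\cA_{ij}[X-P]+\cA_{ji}[Y-P]\big).
\end{equation}

We claim that, for all $h_i$ and $h_j$,
\begin{equation}\label{split}
\cA_{ij}[X]\asymp\cA_{ij}[X^\perp]+|u_i|^2+\eps^2e_i^2,\qquad
\cA_{ji}[Y]\asymp\cA_{ji}[Y^\perp]+|u_j|^2+\eps^2e_j^2 .
\end{equation}
By \eqref{ue} and the triangle inequality, it suffices to show
\[
\cA_{ij}[b+ev]+\cA_{ji}[b+ev]\lesssim|b|^2+\eps^2e^2,\qquad
|u_i|^2+\eps^2e_i^2\lesssim\cA_{ij}[X],\qquad
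|u_j|^2+\eps^2e_j^2\lesssim\cA_{ji}[Y].
\]
For the heavier species we write $w=\eps y$, so that $u_j=\int\mu Y\,dy$ and
$\eps e_j=\frac13\int\mu\,y\cdot Y\,dy$. Both bounds on $\cA_{ji}$ then follow
from $\int\mu\bk y^2(1+\eps|y|)^{\pm\gamma}\lesssim1$. For the lighter species,
\[
\cA_{ij}[b+ev]\lesssim(|b|^2+\eps^2e^2)\int\mu\,(\eps+|v|)^{\gamma+2}
\lesssim|b|^2+\eps^2e^2 .
\]
Next, $X$ is a gradient and
$\Div\big(\mu(|v|^2\mathbb I-v\otimes v)\big)=-2v\mu$. Therefore
\[
u_i=\int\mu\,vh_i=\frac12\int\mu\,\big(|v|^2X-(v\cdot X)v\big),\qquad
|u_i|\le\frac12\int\mu\,|v|\,|v\times X| .
\]
Together with $e_i=\frac13\int\mu\,v\cdot X$, this gives
\[
|u_i|^2+\eps^2e_i^2\lesssim\cA_{ij}[X]\int\mu\,|v|^2(\eps+|v|)^{-\gamma}
\lesssim\cA_{ij}[X],
\]
and \eqref{split} is proved.

We apply \eqref{split} to the gradients $X-P$ and $Y-P$ in \eqref{inf}.
Minimizing over $b$ and $e$ gives \eqref{pair}, and hence \eqref{main}.

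To prove \eqref{coer} we may assume $\Pi h=0$, which means
\begin{equation}\label{orth}
\alpha_i=0\ \text{ for all }i,\qquad\sum_im_i\rho_iu_i=0,\qquad\sum_i\rho_ie_i=0 .
\end{equation}
The constants may now depend on the parameters. Since the graph is connected,
the second sum in \eqref{main} controls all $|u_i|^2+e_i^2$. The first sum
controls $\int M_i|\na h_i^\perp|^2_{\gamma_i}$ for each $i$. By \eqref{poin}
with $\sigma=\gamma_i+2$, it also controls
$\int M_i\bk v^{\gamma_i+2}|h_i^\perp|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume \eqref{orth} and put $g_i(y)=h_i^\perp(\theta_iy)$. The coefficients
$u_i$ and $e_i$ are integrals of $h_i$ against polynomials, so
\[
\int M_i\bk{v/\theta_i}^\sigma h_i^2\asymp
\rho_i\Big(\int\mu\bk y^\sigma g_i^2+m_i|u_i|^2+e_i^2\Big).
\]
In this expression and in \eqref{main}, the variables $(u_i)$, $(e_i)$,
$g_1,\dots,g_N$ are decoupled. Hence $\lambda_\sigma$ is comparable to the
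smallest of the corresponding Rayleigh quotients. Those for $(u_i)$ and $(e_i)$
are the two graph gaps. For $g_i$, a change of variables gives
\begin{equation}\label{W}
\sum_jc_{ij}\rho_j\cA_{ij}\Big[\frac{\na h_i^\perp}{m_i}\Big]\ge
\int\mu\,W_i(|y|)\,|\na g_i|^2dy,
\end{equation}
with equality if $g_i$ is radial.

Let $w_i=\inf_{r\ge1}r^{2-\sigma}W_i(r)$. Since $\gamma_{ij}\le1$, we have
$W_i(r)\ge rW_i(1)$ for $r\le1$. Thus $W_i(r)\ge w_i\min(r,r^{\sigma-2})$ for
all $r$. By \eqref{poin}, the quotient for $g_i$ is $\gtrsim w_i$.

For the opposite bound, fix a three-dimensional space of functions
$\psi\in C_c^\infty(0,1)$. Given $R\ge1$, choose $\psi\ne0$ in it such that
\begin{equation}\label{test}
g_i(y)=\psi\big(R(|y|-R)\big)
\end{equation}
is orthogonal to $1$ and $|y|^2$ in $L^2(\mu)$. Being radial, it is also
orthogonal to $y$. On its support, $\mu$, $|y|$ and $W_i(|y|)$ vary only by
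bounded factors, and $\|\psi'\|_{L^2(0,1)}\lesssim\|\psi\|_{L^2(0,1)}$. So its
quotient is $\lesssim R^{2-\sigma}W_i(R)$. This proves the formula.

The last two assertions hold because
$r^{2-\sigma}(\theta_j+r\theta_i)^\gamma$ is nondecreasing in $r$ if
$\gamma\ge\sigma-2$, and tends to zero otherwise.
\end{proof}

\section{Decay to global equilibrium}\label{S4}

In this section we prove Theorem \ref{T3}. The gradient of $\omega$ is radial
and $|\na\log\omega|\le2q\bk v$. Therefore
\begin{equation}\label{om}
\big|\omega^{\mp1}\na(\omega^{\pm1}\varphi)-\na\varphi\big|_\gamma
\le2q\bk v^{\gamma/2+1}|\varphi| .
\end{equation}
In particular $\|h\|_\cH\lesssim\|\omega h\|_\cH$ and
$\|G\|_{\cH'}\lesssim\|\omega G\|_{\cH'}$.

\begin{lemma}\label{bil}
If $q_0$ is small enough and $q\in[0,q_0]$, then for some $c,C,R>0$
\begin{align}
\|\omega\Gamma(g,h)\|_{\cH'}&\le C\big(\|g\|\,\|\omega h\|_\cH+\|g\|_\cH\|\omega h\|\big),\label{b1}\\
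\Rea\bk{\Gamma(\one,h),\omega^2h}&\le-c\|\omega h\|_\cH^2+C\|1_{B_R}h\|^2,\label{b2}\\
\Rea\bk{Lh,\omega^2h}&\le-c\|\omega h\|_\cH^2+C\|h\|_\cH^2 .\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Consider one pair in \eqref{Gam}, with test function $\omega\varphi$. Write
$a=a_{ij}$ and $\gamma=\gamma_{ij}\le\gamma_i$. By the Cauchy--Schwarz
inequality and Lemma \ref{gauss} with $(\beta,l)=(2\gamma,4)$, we have
$\int M_j'|g_j'|\,a\xi\cdot\xi\,dw\lesssim\|g\|\,|\xi|_\gamma^2$. Hence
\[
\Big|\int M_j'g_j'\,a\xi\cdot\zeta\,dw\Big|\lesssim\|g\|\,|\xi|_\gamma|\zeta|_\gamma .
\]
By \eqref{om}, the first term of \eqref{Gam} is
$\lesssim\|g\|\,\|\omega h\|_\cH\|\varphi\|_\cH$.

The second term involves $J(v)=\int M_j'\,a\na g_j'\,dw$. We have
$|a\xi\cdot\zeta|\le|z|^{\gamma+1}|\xi|\,|z\times\zeta|$ and
$\int M_j\bk w^{-3}|\na g_j|^2\lesssim\|g\|_\cH^2$. So Lemma \ref{gauss} with
$(\beta,l)=(2\gamma+2,2)$ gives
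\begin{equation}\label{J}
|J\cdot\zeta|\lesssim\|g\|_\cH\bk v^{\gamma/2+1}|\zeta|_\gamma .
\end{equation}
If $\gamma\le-2$, the second term is therefore
$\lesssim\|g\|_\cH\|\omega h\|\,\|\varphi\|_\cH$. If $\gamma>-2$, we integrate
by parts to get $J=\int M_j'g_j'\,(m_j\,aw-2|z|^\gamma z)\,dw$. Lemma
\ref{gauss} with $\beta=2\gamma+2$ and $l=2,0$ then gives \eqref{J} with
$\|g\|$ in place of $\|g\|_\cH$. The second term is then
$\lesssim\|g\|\,\|\omega h\|_\cH\|\varphi\|_\cH$. This proves \eqref{b1}.

By Lemma \ref{gauss}, the matrix $A_i=m_i^{-2}\sum_jc_{ij}\,a_{ij}*M_j$
satisfies $A_i\xi\cdot\xi\asymp|\xi|^2_{\gamma_i}$. With $g=\omega h$,
\[
-\Rea\bk{\Gamma(\one,h),\omega^2h}=\sum_i\int M_i
\big(A_i\na g_i\cdot\na\bar g_i-|g_i|^2A_i\na\log\omega\cdot\na\log\omega\big).
\]
The subtracted term is $\lesssim q^2\|g\|_\cH^2$. Now \eqref{hardy} with
$\sigma=\gamma_i+2$ gives \eqref{b2} for small $q_0$. Finally, \eqref{J} gives
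$\|\omega\Gamma(h,\one)\|_{\cH'}\lesssim\|h\|_\cH\|\bk v^{3/2}\omega\one\|$,
and the last factor is finite for small $q_0$. With \eqref{b2} this yields
\eqref{b3}.
\end{proof}

\begin{lemma}\label{lin}
Let $\omega h_{\rm in}\in H^\ell_xL^2$ and
$\omega G\in L^2(\R_+;H^\ell_x\cH')$, with $\Pi\int h_{\rm in}dx=0$ and
$\Pi G=0$. Then $\partial_th+v\cdot\na_xh=Lh+G$, $h(0)=h_{\rm in}$, has a unique
solution with $\|h\|_\cX<\infty$. There is a quadratic form
$\cE_q(h)\asymp\|\omega h\|^2_{H^\ell_xL^2}$ such that
\begin{equation}\label{en}
\frac d{dt}\cE_q(h)+c\|\omega h\|^2_{H^\ell_x\cH}\le C\|\omega G\|^2_{H^\ell_x\cH'} .
\end{equation}
\end{lemma}

\begin{proof}
We work with one Fourier mode $k\in\mathbb Z^3$, with constants independent of
$k$, and sum with the weights $\bk k^{2\ell}$ at the end. The equation is
$\partial_th+\mathrm i(k\cdot v)h=Lh+G$.

\emph{Existence.} For $C_1$ large, \eqref{b3} and \eqref{coer} give
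\[
-\Rea\bk{Lh,(C_1+\omega^2)h}\ge c\|\omega h\|_\cH^2-C\|h\|^2 .
\]
If $k\cdot v$ is replaced by a bounded real truncation, Lions' theorem on
variational parabolic problems \cite[Thr.~10.9]{Br} gives a solution. By the
last inequality, $\omega h$ is bounded in $L^\infty_tL^2\cap L^2_t\cH$ on finite
time intervals, uniformly in the truncation. A weak limit solves the equation.
For any solution in this class we may test with $\chi(v/R)^2\omega^2h$, where
$\chi$ is a radial cutoff. The transport term drops out, and
$\chi(v/R)^2\omega h\to\omega h$ in $L^2_t\cH$ as $R\to\infty$. This justifies
the energy identities below and gives uniqueness.

\emph{Energy estimates.} Let $p=\Pi h$ and $r=h-p$. By \eqref{coer} and
\eqref{b3},
\begin{equation}\label{e1}
\frac d{dt}\|h\|^2+\lambda\|r\|_\cH^2\lesssim\|G\|_{\cH'}^2,\qquad
\frac d{dt}\|\omega h\|^2+c\|\omega h\|_\cH^2\lesssim\|h\|_\cH^2+\|\omega G\|^2_{\cH'} .
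\end{equation}
If $k=0$, then $p=0$ for all times and \eqref{en} follows.

\emph{Control of $p$ for $k\ne0$.} Let $B$ be multiplication by $v\cdot k/|k|$,
so that $\partial_tp=-\mathrm i|k|\Pi Bh$. Let $\mathcal K=(1-\Pi)B$ on $\cN$.
Suppose that $p\in\cN$ has coefficients $(\alpha_i,b,e)$ and that $Bp\in\cN$.
The cubic terms give $e=0$, the quadratic terms give $b=0$, and the linear
terms show that $\alpha_i$ is proportional to $m_i$. So $\ker\mathcal K$ is
spanned by the unit vector $p_0$ parallel to $(m_i)_i$. Write
$p=\alpha p_0+\tilde p$ with $\tilde p\perp p_0$. Then
$\|\mathcal Kp\|\ge c\|\tilde p\|$, and $c$ does not depend on $k$ by rotation
invariance. The vector $p_1=Bp_0$ lies in $\cN$ and is orthogonal to $p_0$. Put
\[
\beta=\bk{h,p_1},\qquad
\mathcal I_1=|k|^{-1}\Rea\bk{h,\mathrm i\mathcal Kp},\qquad
\mathcal I_2=|k|^{-1}\Rea\big(\beta\,\overline{\mathrm i\alpha}\big).
\]
Pairings of $r$, $Lr$ and $G$ with fixed polynomials are bounded by $\|r\|_\cH$
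and $\|G\|_{\cH'}$. Since $|k|\ge1$, we obtain
\begin{align*}
\frac d{dt}\mathcal I_1&=-\Rea\bk{Bh,\mathcal Kp}
+|k|^{-1}\Rea\bk{Lr+G,\mathrm i\mathcal Kp}+\Rea\bk{r,\mathcal K\Pi Bh}\\
&\le-\|\mathcal Kp\|^2+C\big(\|r\|_\cH+\|G\|_{\cH'}\big)\big(\|p\|+\|r\|_\cH\big),\\
\frac d{dt}\mathcal I_2&=-\Rea\big(\bar\alpha\bk{h,Bp_1}\big)+|\beta|^2
\le-\tfrac12\|p_1\|^2|\alpha|^2+C\big(\|\tilde p\|^2+\|r\|_\cH^2\big).
\end{align*}
For $\delta_1$ small, $\mathcal I=\mathcal I_1+\delta_1\mathcal I_2$ therefore
satisfies
\[
|\mathcal I|\lesssim\|h\|^2,\qquad
\frac d{dt}\mathcal I+c\|p\|^2\lesssim\|r\|_\cH^2+\|G\|_{\cH'}^2 .
\]
By \eqref{e1}, the form $\|h\|^2+\delta_2\mathcal I+\delta_3\|\omega h\|^2$ with
$\delta_3\ll\delta_2\ll1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Existence.} Since $\ell>3/2$, the sequences that are square summable with
weight $\bk k^{2\ell}$ form a convolution algebra. Applying \eqref{b1} to
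Fourier coefficients, we get
\begin{equation}\label{nl}
\|\omega\Gamma(g,h)\|_{H^\ell_x\cH'}\lesssim
\|g\|_{H^\ell_xL^2}\|\omega h\|_{H^\ell_x\cH}+\|g\|_{H^\ell_x\cH}\|\omega h\|_{H^\ell_xL^2}.
\end{equation}
Let $\mathcal Sg$ be the solution given by Lemma \ref{lin} for $G=\Gamma(g,g)$.
By \eqref{en} and \eqref{nl},
\[
\|\mathcal Sg\|_\cX\lesssim\eps+\|g\|_\cX^2,\qquad
\|\mathcal Sg-\mathcal S\tilde g\|_\cX\lesssim
(\|g\|_\cX+\|\tilde g\|_\cX)\|g-\tilde g\|_\cX .
\]
For small $\eps_0$, the map $\mathcal S$ is a contraction on a ball of radius
$C\eps_0$. Its fixed point $h$ solves \eqref{pert} and satisfies
$\|h\|_\cX\lesssim\eps$.

\emph{Positivity.} Let $U_i=\min(1+h_i,0)$, so that $|U_i|\le|h_i|$ and
$|\na U_i|\le|\na h_i|$. We test \eqref{pert} with $U$. This is justified by a
cutoff in $v$, because $\na_xh\in L^\infty_tL^2_xL^2$. By \eqref{Gam}, we have
$\bk{\Gamma(\one+h,\one+h),U}=\bk{\Gamma(\one+h,U),U}$. Now \eqref{b1} and
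\eqref{b2} with $q=0$, and the embedding $H^\ell_x\subset L^\infty_x$, give
\[
\frac d{dt}\|U\|^2_{L^2_xL^2}+(c-C\eps)\|U\|^2_{L^2_x\cH}\lesssim
\big(1+\|h\|^2_{H^\ell_x\cH}\big)\|U\|^2_{L^2_xL^2}.
\]
Since $U(0)=0$, Gronwall's lemma gives $U=0$.

\emph{Decay.} By \eqref{en} and \eqref{nl} with $q=0$, and the smallness of
$h$, we have $\frac d{dt}\cE_0+c\|h\|^2_{H^\ell_x\cH}\le0$. If $\gamma_*\ge-2$,
then $\|h\|_\cH\ge\|h\|$ and the decay is exponential. Otherwise, for every
$R\ge1$,
\[
\|h\|_\cH^2\ge R^{\gamma_*+2}\big(\|h\|^2-e^{-2qR^s}\|\omega h\|^2\big),
\qquad\text{so}\qquad
\cE_0(t)\lesssim\eps^2\big(e^{-ctR^{\gamma_*+2}}+e^{-2qR^s}\big).
\]
For $t\ge1$, the choice $R^s=t^\eta$ gives \eqref{decay}. The linearized system
is the case $G=0$.

\emph{Optimality.} Take a species with $\gamma_i=\gamma_*$. Let $h$ be
independent of $x$, with $i$-th component given by \eqref{test} and all other
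components zero. Then $\Pi h=0$ and
\[
D(h)\lesssim R^{\gamma_*+2}\|h\|^2,\qquad\|\omega h\|\le e^{CR^s}\|h\| .
\]
The form $D$ is closed on $\cH\cap L^2$, so $L$ is self-adjoint. The spectral
theorem and Jensen's inequality give
\[
\|e^{tL}h\|\ge e^{-tD(h)/\|h\|^2}\|h\|\ge e^{-C(tR^{\gamma_*+2}+R^s)}\|\omega h\| .
\]
For $t\ge1$, choose $R=1$ if $\gamma_*\ge-2$, and $R^s=t^\eta$ otherwise. The
right-hand side is then at least $e^{-Ct^\eta}\|\omega h\|$, so no larger
exponent is possible for the linearized system. The nonlinear solution with
datum $\delta h$ equals $\delta e^{tL}h+O(\delta^2)$ in $\cX$. Letting
$\delta\to0$ gives the same conclusion for \eqref{eq}.
\end{proof}

\section{Large data in the homogeneous case}\label{S5}

In this section all $\gamma_{ij}$ equal $\gamma\in[-3,0]$, and constants may
also depend on $\bar H$.

\begin{proof}[Proof of Theorem \ref{T4}(a)]
The measures $\nu_i=F_i\,dv/\rho_i$ have bounded energy. They also satisfy the
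entropy bound $\nu_i(A)\log(1/\mu_i(A))\le\log2+\bar H/\rho_i$ for every set
$A$. So $\nu_i(B_K^c)\le\frac14$ for large $K$. Likewise, for small $\delta$ we
have $\nu_i(|\zeta_0+\zeta\cdot v|\le\delta)\le\frac14$ for all unit vectors
$(\zeta_0,\zeta)$. After enlarging $K$, all the $\nu_i$ are $K$-spread.

Let $c_{ij}>0$. Lemma \ref{rig} with $\eps=1$ gives a field $P=b+ev$ with
$\int F_j\bk v^\gamma|X_j-P|^2\lesssim\cD$. For $w\in B_K$ we have
$|z|^\gamma\gtrsim\bk v^\gamma$, and since $\nu_j$ is spread,
$\int_{B_K}F_j'|z\times\xi|^2dw\gtrsim|\xi|^2$ for all $v$ and $\xi$. Using
$z\times(P-P')=0$, we obtain
\begin{align*}
\int F_i\bk v^\gamma|X_i-P|^2&\lesssim
\iint_{|w|\le K}F_iF_j'\bk v^\gamma|z\times(X_i-P)|^2\\
&\lesssim\cD+\int F_i\bk v^2\int_{B_K}F_j|X_j-P|^2\lesssim\cD .
\end{align*}
Suppose $P$ and $\tilde P$ come from two edges with a common vertex $i$. Then
$\int_{B_K}F_i|P-\tilde P|^2\lesssim\cD$, so their coefficients differ by
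$O(\sqrt\cD)$. Since the graph is connected and the energies are bounded, a
single $P=b+ev$ satisfies
\[
\sum_i\int F_i\bk v^\gamma|X_i-P|^2\lesssim\cD .
\]
By \eqref{norm} and integration by parts, $\sum_im_i\int F_iX_i=0$ and
$\sum_im_i\int F_i\,v\cdot X_i=0$. Hence
\[
b\sum_im_i\rho_i=\sum_im_i\int F_i(P-X_i),\qquad
3e\sum_i\rho_i=\sum_im_i\int F_i\,v\cdot(P-X_i).
\]
The Cauchy--Schwarz inequality gives $|b|^2+e^2\lesssim\mm_{2-\gamma}\cD$, and
(a) follows.
\end{proof}

\begin{lemma}\label{mom}
Let $\gamma\in[-3,0)$, and let $F$ be an H-solution whose initial moments are
all finite. Then $\mm_k(F(t))\le C_k(1+t)$ for every $k$.
\end{lemma}

\begin{proof}
We use \eqref{weak} with $\varphi_i=m_i\varphi$. By approximation, it holds
whenever $\na\varphi$ is bounded and Lipschitz. Let $\chi(z)$ be a radial cutoff
that equals $1$ on $B_1$ and is supported in $B_2$. We split the kernel as
$\chi a+(1-\chi)a$, and integrate by parts in the second piece using
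\eqref{alg}. This gives
$\frac d{dt}\sum_im_i\int F_i\varphi=T_1+T_2$, where
\begin{gather*}
|T_1|\lesssim\sqrt\cD\,\Big(\sum_{i,j}\iint_{|z|\le2}F_iF_j'
\sup_{v+B_2}|\na^2\varphi|^2\Big)^{1/2},\qquad
T_2=\frac12\sum_{i,j}c_{ij}\iint F_iF_j'(1-\chi)\,\Psi_{ij},\\
\Psi_{ij}=\frac{a:\na^2\varphi}{m_i}+\frac{a:\na^2\varphi'}{m_j}
-2\Big(\frac1{m_i}+\frac1{m_j}\Big)|z|^\gamma z\cdot(\na\varphi-\na\varphi').
\end{gather*}
In $T_1$ we used $\gamma+4>0$. If $\varphi$ is convex, the last term of
$\Psi_{ij}$ is nonpositive.

Let $k\ge6$. First take $\varphi=\bk v^k$ on $B_n$, continued affinely in $|v|$
as a $C^1$ function. It is convex, and $|\na^2\varphi|\lesssim\varphi\bk v^{-2}$
uniformly in $n$. Hence $T_1+T_2\lesssim(1+\sqrt\cD)\sum_i\int F_i\varphi$. By
Gronwall's lemma and $n\to\infty$, all moments are locally bounded in time. We
may therefore take $\varphi=\bk v^k$. Then
\[
|T_1|\lesssim(\cD\,\mm_k\mm_{k-4})^{1/2}\le\cD\,\mm_k+\mm_{k-4}.
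\]
To bound $T_2$, we use
\[
a:\na^2\varphi=k|z|^\gamma\big(2|z|^2\bk v^{k-2}+(k-2)|v\times w|^2\bk v^{k-4}\big).
\]
In the region $\bk w\le\delta\bk v$, with $\delta$ small, we have $\chi=0$ and
\[
\Psi_{ij}=|z|^\gamma\bk v^k\Big(\frac{2k}{m_i}
-2k\Big(\frac1{m_i}+\frac1{m_j}\Big)+O(\delta)\Big)\le-c\bk v^{k+\gamma}.
\]
The region $\bk v\le\delta\bk w$ is symmetric. In the remaining region
$\bk v\asymp\bk w$, and convexity gives
\[
(1-\chi)\Psi_{ij}\lesssim\bk v^{k-2}\max(1,\bk v^{\gamma+2})
\lesssim\bk v^{k+\gamma-1}\bk w^2 .
\]
Every species has a collision partner, and each $F_j$ has at least half of its
mass in a fixed ball. So $T_2\le-c\,\mm_{k+\gamma}+C\mm_{k+\gamma-1}$. Since
$k-4\le k+\gamma-1$, the lower moments are absorbed, and
$\frac d{dt}\mm_k\le C\cD\,\mm_k+C$. By \eqref{ent}, $\cD$ is integrable in
time, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
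Let $\Phi(x)=x\log x-x+1\ge0$, so that $H=\sum_i\int M_i\Phi(F_i/M_i)$. We use
Gross's logarithmic Sobolev inequality \cite{Gr} in the form
\[
\int\mu_i\Phi(U^2)-\Phi\Big(\int\mu_iU^2\Big)\le2\theta_i^2\int\mu_i|\na U|^2 .
\]
We also use a consequence of \eqref{ent}. Suppose that $H\le A\cD+A'$ a.e.\ on
$[0,T]$. Then $y=H-A'$ satisfies $(1+(t-t_0)/A)\,y(t)\le y(t_0)$ for all times
$t_0\le t\le T$ allowed in \eqref{ent}. Iterating along fine partitions gives
\begin{equation}\label{ode}
H(F(T))\le e^{-T/A}H(F(0))+A' .
\end{equation}

If $\gamma=0$, Gross's inequality and (a) give $H\lesssim I\lesssim\cD$, and
\eqref{ode} applies with $A'=0$.

Now let $\gamma<0$ and $R\ge1$, and put
$\tau_R=\sum_i\int_{|v|>R}(F_i+M_i)\bk v^2\lesssim1$. Take
$U=1+\chi(v/R)(\sqrt{F_i/M_i}-1)$, with $\chi$ as in Lemma \ref{mom}. Then
$|\int\mu_iU^2-1|\lesssim\tau_R$, and Gross's inequality gives
\[
\int_{B_R}M_i\Phi(F_i/M_i)\lesssim R^3I+\tau_R .
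\]
Outside $B_R$ we use $M_i\Phi(F_i/M_i)\lesssim F_i^{4/3}+F_i\bk v^2+M_i$.
Sobolev's inequality for $\bk v^{\gamma/2}\sqrt{F_i}$ gives
$\|\bk v^\gamma F_i\|_{L^3(dv)}\lesssim1+I$. By H\"older's inequality,
\[
\int_{|v|>R}F_i^{4/3}\le\|\bk v^\gamma F_i\|_{L^3(dv)}^{1/2}
\Big(\int_{|v|>R}F_i\bk v^{-3\gamma/5}\Big)^{5/6}
\lesssim(1+I)^{1/2}\tau_R^{5/6}\lesssim I+\tau_R^{5/6}.
\]
Together with (a), this yields $H\lesssim R^3\mm_5\cD+\tau_R^{5/6}$.

Fix $n$ and $T\ge1$, and take $R=T^{1/8}$. We apply Lemma \ref{mom} with $k$
large. On $[0,T]$ it gives $\mm_5\lesssim\mm_k^{5/k}\lesssim T^{1/8}$ and
$\tau_R^{5/6}\lesssim(R^{2-k}T)^{5/6}\lesssim T^{-n}$. Hence
$H\lesssim\sqrt T\,\cD+T^{-n}$ on $[0,T]$. By \eqref{ode},
$H(F(T))\lesssim e^{-c\sqrt T}+T^{-n}$.
\end{proof}

\section{Appendix}

Estimates of the following type go back to \cite{DL,Guo}. We prove them in the
form used above.

\begin{lemma}\label{gauss}
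Let $l,n\ge0$ and $\beta+l>-3$. For all $v,\xi\in\R^3$,
\[
\int\mu(w)\bk w^n|v-w|^\beta|(v-w)\times\xi|^l\,dw\le
C\bk v^\beta\big(|\xi|+|v\times\xi|\big)^l .
\]
For $l=2$ the reverse inequality also holds. The constants are locally uniform
in $\beta$.
\end{lemma}

\begin{proof}
Where $|z|\ge\bk v/2$, we use $|z|^\beta\lesssim\bk v^\beta\bk w^{|\beta|}$ and
$|z\times\xi|\le\bk w(|\xi|+|v\times\xi|)$. Where $|z|<\bk v/2$, we use
$\mu(w)\bk w^n\lesssim e^{-c|v|^2}$ and the local integrability of
$|z|^{\beta+l}$.

For the lower bound, we integrate only over the unit ball centered at
$w_0=-3v/|v|$, or at any point of norm $3$ if $v=0$. On this ball
$\mu\gtrsim1$ and $|z|\asymp\bk v$. The mean of $|z\times\xi|^2$ over it is
$|(v-w_0)\times\xi|^2+\frac25|\xi|^2$, which is at least
$|v\times\xi|^2+\frac25|\xi|^2$.
\end{proof}

\begin{lemma}\label{HP}
Let $\sigma\in[-1,3]$, $g\in H^1_{\rm loc}$ and
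$\mathcal P(g)=\int\mu\min(|y|,|y|^{\sigma-2})|\na g|^2$. With absolute
constants,
\begin{align}
\int\mu\bk y^\sigma g^2&\lesssim\mathcal P(g)+\int_{B_5}g^2,\label{hardy}\\
\int\mu\bk y^\sigma g^2&\lesssim\mathcal P(g)\qquad\text{if }\int\mu g=0 .\label{poin}
\end{align}
\end{lemma}

\begin{proof}
We have
$-\Div(\mu\bk y^{\sigma-2}y)\ge\mu\bk y^{\sigma-2}(\bk y^2-5)$. Multiply by
$g^2$ and integrate over $B_R$. The boundary term has the favorable sign, so
Young's inequality gives
\[
\int_{B_R}\mu\bk y^{\sigma-2}\big(\tfrac12\bk y^2-5\big)g^2\le
2\int\mu\bk y^{\sigma-4}|y|^2|\na g|^2\lesssim\mathcal P(g).
\]
Letting $R\to\infty$ gives \eqref{hardy}.

Let $\bar g$ be the mean of $g$ over $B_5$. The Sobolev--Poincar\'e and H\"older
inequalities give
\[
\int_{B_5}(g-\bar g)^2\lesssim\|\na g\|^2_{L^{6/5}(B_5)}\le
\Big(\int_{B_5}|y|^{-3/2}\Big)^{2/3}\int_{B_5}|y|\,|\na g|^2\lesssim\mathcal P(g).
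\]
By \eqref{hardy}, $\int\mu\bk y^\sigma(g-\bar g)^2\lesssim\mathcal P(g)$. If
$\int\mu g=0$, then $\bar g^2=\big(\int\mu(g-\bar g)\big)^2\lesssim\mathcal P(g)$,
and \eqref{poin} follows.
\end{proof}

\end{document}
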